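# Stability of the expected lifetime of Brownian motion from the classical isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the deficit in the $L^p$ isoperimetric inequality for the expected lifetime of Brownian motion controls a power of the Fraenkel asymmetry. The known proofs rest on the sharp quantitative isoperimetric inequality or on the sharp quantitative Saint-Venant inequality. We give a short proof that uses neither. It needs only the classical isoperimetric inequality and textbook facts about harmonic and Sobolev functions, and it gives the optimal exponent $2$ for every $1\le p\le\infty$.

## 1. Introduction

Let $n\ge2$ and let $D\subset\mathbb R^n$ be a nonempty bounded open set. The expected lifetime $u_D(x)=\mathbb E^x\tau_D$ of Brownian motion with generator $\Delta$ is the solution in $H^1_0(D)$ of $-\Delta u_D=1$. Let $B$ be the ball centred at $0$ with $|B|=|D|$, and put
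$$
A(D)=\inf_{a\in\mathbb R^n}\frac{|D\triangle(a+B)|}{|D|},\qquad
\delta_p(D)=1-\Big(\frac{\|u_D\|_p}{\|u_B\|_p}\Big)^{\kappa(p)},
$$
where $\kappa(p)=p$ for $p<\infty$ and $\kappa(\infty)=1$. Kim's main theorem [K, Theorem 1.5] states that
$$
\delta_p(D)\ge \mathsf C_{n,p}\,A(D)^{2+\kappa(p)},\qquad 1\le p\le\infty. \tag{1}
$$

### Previous proofs

Kim applies the sharp quantitative isoperimetric inequality of Fusco, Maggi and Pratelli [FMP] to the level sets of $u_D$. This gives a pointwise estimate [K, Theorem 1.1] involving an auxiliary level $t_*$. He then removes $t_*$ by a case analysis and, for $p=\infty$, the strong Markov property. The cubic estimates of Brasco and De Philippis [BD] and of Amato, Barbato, Masiello and Paoli [ABMP] also rest on [FMP].

The optimal exponent in (1) is $2$.

- For $p=1$ this is the sharp quantitative Saint-Venant inequality. Brasco, De Philippis and Velichkov [BDV] proved it using a selection principle and free boundary regularity.
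- Guerra, Machado and Ramos [GMR] reproved it with a computable constant. They use the quantitative isoperimetric inequality, a local version [HL] of its strong form [FJ], and a truncation argument.
- Acampora, Lamboley and Mazari-Fouquer [ALM] deduced the exponent $2$ for all $p$ from [BDV].

### What is new

We prove the following theorem without using any stability result.

**Theorem 1.** *There is a computable constant $c_n>0$, depending only on $n$, such that*
$$
\delta_p(D)\ge c_nA(D)^2\qquad\text{for all }1\le p\le\infty .
$$

Since $A(D)\le2$, this gives (1) with the constant $2^{-\kappa(p)}c_n$. The contribution is the proof, which is contained in Sections 2 and 3. It uses no quantitative isoperimetric inequality, no transfer of asymmetry between level sets, no boundary regularity and no compactness argument. The case $p=1$ is a new proof of the sharp quantitative Saint-Venant inequality.

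Here is the idea. Let $B$ be the unit ball, $u=nu_D$ and $h=u-\frac12(1-|x|^2)$. Then $P=|\nabla u|^2+2u$ satisfies
$$
P-1=|\nabla h|^2+2(h-x\cdot\nabla h).
$$
So if $P\le 1$, then $h/|x|$ is nondecreasing along rays. If also $h(0)=0$ and $\nabla h(0)=0$, then $h\ge0$, which forces $B\subset D$. This argument is linear in the error $P-1$, and the $L^1$ norm of that error is bounded by the square root of the deficit.

Kim's particular constants, and his pointwise estimate, are stated in terms of the constant of [FMP]. Section 4 recovers both from Lemma 2 in a few lines. That is the only place where [FMP] is used. We do not discuss the separate result in [K] on stable processes.

**Credit for ideas.** Lemma 2 is an integrated form of Talenti's argument [T]. That the deficit controls the oscillation of $|\nabla u|$ on level sets is also the starting point of [GMR]. The reduction to $p=1$ by Chebyshev's inequality appears in [ALM]. The function $P$ is the one used by Weinberger [W], and Step 1 of Section 3 adapts a replacement argument of Alt and Caffarelli [AC].

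## 2. Completing a square

Write $B_s(a)$ for the ball of radius $s$ about $a$, $B_s=B_s(0)$ and $\omega=|B_1|$. The mean of $f$ over $S$ is $\langle f\rangle_S$. The letter $C$ denotes computable constants depending only on $n$.

All statements are scale invariant, so assume $|D|=\omega$ and $B=B_1$. Let $u=nu_D$, extended by zero, so that $-\Delta u=n$ in $D$. Put
$$
E(D)=\int|\nabla u|^2=n\int u=\max_{w\in H^1_0(D)}J(w),\qquad J(w)=\int\big(2nw-|\nabla w|^2\big).
$$
For the ball, $nu_B=\frac12(1-|x|^2)$ and $E(B)=\int_B|x|^2=n\omega/(n+2)$. Set
$$
\delta=E(B)-E(D).
$$

Let $M=\sup u$. For $0\le t\le M$ let $D_t=\{u>t\}$, and define $R(t)$ by $|D_t|=\omega R(t)^n$. The sets $\{u=t\}\cap D$ are null, because $\Delta u=0$ almost everywhere on such a set. Hence $R$ is continuous, $R(0)=1$, $R(M)=0$, and
$$
\rho=R(u)\ \text{ has the same distribution on $D$ as $|x|$ has on $B$.}
$$
Define
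$$
\gamma(t)=1-R(t)^2-2t,\qquad I(t)=\frac{\operatorname{Per}(D_t)}{n\omega R(t)^{n-1}}-1,
$$
the latter for $t<M$. The classical isoperimetric inequality says that $I\ge0$.

**Lemma 2.** *We have*
$$
\int_D(\rho-|\nabla u|)^2\le\delta, \tag{2}
$$
$$
\gamma(t)-\gamma(s)\ge4\int_s^tI(\tau)\,d\tau\ge0\qquad(0\le s\le t\le M). \tag{3}
$$

*Proof.* Let $\phi\ge0$ be bounded and piecewise continuous. Testing the equation with $\int_0^u\phi$ gives the first identity below, and the coarea formula gives the second:
$$
\int_D\phi(u)|\nabla u|^2=n\omega\int_0^M\phi R^n,\qquad
\int_D\phi(u)\rho|\nabla u|=n\omega\int_0^M\phi R^n(1+I).
$$
Therefore
$$
\int_D\phi(u)\big(\rho^2-|\nabla u|^2\big)=\int_D\phi(u)(\rho-|\nabla u|)^2+2n\omega\int_0^M\phi R^nI .
$$
For $\phi=1$ the left side is $\delta$, which proves (2). For $\phi=R^{-n}\mathbf 1_{(s,t)}$ with $t<M$, the left side is
$$
\int_{R(t)<|x|<R(s)}|x|^{2-n}\,dx-n\omega(t-s)=\frac{n\omega}2\big(\gamma(t)-\gamma(s)\big).
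$$
This proves (3), the case $t=M$ following by continuity. ∎

Thus $\gamma$ is nondecreasing and $\gamma\ge\gamma(0)=0$. Also
$$
\int_D\gamma(u)=\int_B(1-|x|^2)-2\int_Du=\frac{2\delta}n .
$$
We record three consequences.

**The Saint-Venant inequality.** By (2), $\delta\ge0$. After scaling, this says that every bounded open set $\Omega$ satisfies
$$
E(\Omega)\le E(B)\,(|\Omega|/\omega)^{1+2/n}. \tag{4}
$$

**The function $P=|\nabla u|^2+2u$ is close to $1$.** In $D$ we have $P-1=(|\nabla u|^2-\rho^2)-\gamma(u)$. By (2) and the Cauchy–Schwarz inequality,
$$
\int_D|P-1|\le2\sqrt{E(B)\delta}+\frac{2\delta}n\le C\sqrt\delta. \tag{5}
$$

**Every $\delta_p$ controls $\delta$.** Let $\ell=1-\rho^2=2u+\gamma(u)$ and $m_p=\langle(1-|x|^2)^p\rangle_B=\langle\ell^p\rangle_D$. Since $0\le 2u\le\ell\le1$,
$$
\delta_\infty=\gamma(M),\qquad
m_p\delta_p=\langle\ell^p-(2u)^p\rangle_D\ge\langle\ell^{p-1}\gamma(u)\rangle_D\quad(p<\infty). \tag{6}
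$$
Both $\ell^{p-1}$ and $\gamma(u)$ are nondecreasing functions of $u$. By Chebyshev's integral inequality, the last mean is at least $\langle\ell^{p-1}\rangle_D\langle\gamma(u)\rangle_D\ge m_p\langle\gamma(u)\rangle_D$. Hence
$$
\delta_p\ge\langle\gamma(u)\rangle_D=\frac{2\delta}{n\omega}\qquad(1\le p\le\infty). \tag{7}
$$

## 3. Proof of Theorem 1

By (7), it suffices to show that $A(D)\le C\sqrt\delta$. Since $A(D)\le2$, we may assume $\delta\le E(B)/2$. Then $M\ge\langle u\rangle_D\ge\frac1{2(n+2)}$. Fix
$$
r=\frac{2^{-n-3}}{n+2},\qquad\text{so that}\qquad M-r^2\ge2^{n+1}r .
$$
The function $a\mapsto\langle u\rangle_{B_r(a)}$ is $C^1$ and has compact support. Translate $D$ so that its maximum is attained at $a=0$. Then
$$
\langle\nabla u\rangle_{B_r}=0. \tag{8}
$$
We shall prove that $|B\setminus D|\le C\sqrt\delta$.

### Step 1. Fill any holes near the origin

Let $U=u+f$, where $f\in H^1_0(B_r)$ is chosen so that $-\Delta U=n$ in $B_r$. Put $\Omega=D\cup B_r$ and $\eta=|B_r\setminus D|$. We claim that
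$$
\eta\le\delta/2,\qquad \int|\nabla f|^2\le2\delta. \tag{9}
$$

The equation for $U$ gives $J(U)-J(u)=\int|\nabla f|^2$. Since $U\in H^1_0(\Omega)$ and $|\Omega|=\omega+\eta\le2\omega$, inequality (4) yields
$$
\int|\nabla f|^2\le E(\Omega)-E(D)\le\delta+2\eta. \tag{10}
$$

For a lower bound, note that $\Delta u\ge-n$ on all of $\mathbb R^n$. Indeed, test the equation with $\varphi\min(ku,1)$, where $0\le\varphi\in C_c^\infty(\mathbb R^n)$, and let $k\to\infty$. So $u+\frac12|x-a|^2$ is subharmonic for every $a$, and for $a\in D$ we get
$$
u(a)\le\langle u\rangle_{B_r(a)}+\tfrac12r^2\le\langle u\rangle_{B_r}+\tfrac12r^2\le\langle u\rangle_{\partial B_r}+r^2 .
$$
Thus $\langle u\rangle_{\partial B_r}\ge2^{n+1}r$. In $B_r$, the function $U$ is at least the Poisson integral of $u|_{\partial B_r}$, so
$$
U(x)\ge\frac{r^{n-2}(r^2-|x|^2)}{(2r)^n}\,\langle u\rangle_{\partial B_r}\ge\frac{2(r^2-|x|^2)}r .
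$$
Since $f=U$ on $B_r\setminus D$, Hardy's inequality in the ball gives
$$
\int|\nabla f|^2\ge\int_{B_r}\frac{r^2f^2}{(r^2-|x|^2)^2}\ge4\eta .
$$
(To check this form of Hardy's inequality, take $f\in C_c^\infty(B_r)$ and $X=x/(r^2-|x|^2)$. Expand $\int|\nabla f+fX|^2\ge0$ and use $\operatorname{div}X-|X|^2\ge r^2/(r^2-|x|^2)^2$.) Together with (10), this proves (9).

Now let $Q=|\nabla U|^2+2U$. Then $|Q-P|\le|\nabla f|\,(2|\nabla u|+|\nabla f|)+2|f|$, and $P=0$ almost everywhere outside $D$. So (5), (9) and Poincaré's inequality give
$$
\int_\Omega|Q-1|\le C\sqrt\delta. \tag{11}
$$

### Step 2. Use the mean value property

On $\mathbb R^n$ define
$$
h=U-U(0)+\tfrac12|x|^2,\qquad K=h-x\cdot\nabla h .
$$
Substituting $\nabla U=\nabla h-x$ gives
$$
Q=2U(0)+|\nabla h|^2+2K\qquad\text{a.e. in }\mathbb R^n. \tag{12}
$$
In $B_r$ the function $h$ is harmonic, and hence so is $K$. We have $h(0)=0$. By (8) and $\int\nabla f=0$, we also have $\nabla h(0)=\langle\nabla h\rangle_{B_r}=0$. It follows that $K(0)=0$ and $\nabla K(0)=0$.

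Let $N(s)=\langle|\nabla h|^2\rangle_{B_s}$. Averaging (12) over $B_s$ and using (11), we get
$$
|2U(0)-1+N(s)|\le C\sqrt\delta\qquad\text{for }s=r/2\text{ and }s=r .
$$
Expanding $\nabla h$ in homogeneous harmonic polynomials gives $N(s)=\sum_{k\ge1}a_ks^{2k}$ with $a_k\ge0$, so $N(r/2)\le N(r)/4$. Comparing the two estimates shows that $N(r)\le C\sqrt\delta$, and therefore
$$
|2U(0)-1|\le C\sqrt\delta. \tag{13}
$$

By (12), $2K\le Q-2U(0)$, and the right side is negative almost everywhere outside $\Omega$. Thus (11) and (13) give $\int_BK_+\le C\sqrt\delta$, where $K_+=\max(K,0)$. Since $K$ has mean zero on $B_r$, also $\int_{B_r}|K|\le C\sqrt\delta$.

The interior derivative estimate for harmonic functions now gives $|\nabla^2K|\le C\sqrt\delta$ on $B_{r/2}$. Hence $|K(x)|\le C\sqrt\delta\,|x|^2$ there. Since $|x|^{1-n}$ is integrable near $0$,
$$
\int_B\frac{K_+(x)}{|x|^{n+1}}\,dx\le C\sqrt\delta. \tag{14}
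$$

### Step 3. Integrate along rays

For $\theta\in S^{n-1}$ put
$$
g(\theta)=\int_0^1\frac{K_+(s\theta)}{s^2}\,ds .
$$
In polar coordinates, (14) says that $\int_{S^{n-1}}g\le C\sqrt\delta$.

The function $h\in H^1(B)$ is smooth near $0$ and has a representative that is absolutely continuous on almost every ray. On such a ray,
$$
\frac{d}{ds}\,\frac{h(s\theta)}s=-\frac{K(s\theta)}{s^2},\qquad\lim_{s\to0}\frac{h(s\theta)}s=0 .
$$
Hence $-h(s\theta)/s\le g(\theta)$ for $0<s<1$.

At almost every point $s\theta\in B\setminus\Omega$ we have $U(s\theta)=0$ and $s\ge r$. So, by (13),
$$
g(\theta)\ge\frac{2U(0)-s^2}{2s}\ge\frac{1-s^2}{2s}-C\sqrt\delta\ge1-s-C\sqrt\delta .
$$
Thus, up to a null set, $B\setminus\Omega$ meets the ray in direction $\theta$ only within distance $g(\theta)+C\sqrt\delta$ of $\partial B$. Consequently
$$
|B\setminus D|=\eta+|B\setminus\Omega|\le\frac\delta2+\int_{S^{n-1}}\big(g+C\sqrt\delta\big)\le C\sqrt\delta .
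$$
Since $A(D)\le2|B\setminus D|/\omega$, Theorem 1 is proved. ∎

## 4. Kim's pointwise estimate and his constants

This section is independent of Section 3. Let $\beta_n>0$ be a constant for the inequality of [FMP]: every measurable set $F$ with $0<|F|<\infty$ satisfies
$$
\operatorname{Per}(F)\ge|F|^{1-1/n}\big(n\omega^{1/n}+\beta_nA(F)^2\big). \tag{15}
$$
Put $b=\beta_n/(n\omega^{1/n})$. In our notation, the constants that Kim defines for (1) are
$$
\mathsf C_{n,p}=\frac{\min\{p,4b\}}{16\,(8n)^p\,m_p}\quad(p<\infty),\qquad
\mathsf C_{n,\infty}=\frac{\min\{1,2b\}}{32n}.
$$
Part (a) below is [K, Theorem 1.1]. Part (b) is (1) with constants at least twice as large as these, and its proof needs neither a case analysis nor the Markov property.

**Proposition 3.** *Suppose $A=A(D)>0$. Let $\mu(t)=|\{u_D>t\}|$ and $t_*=\sup\{t>0:\mu(t)>|D|(1-A/4)\}$.*

*(a) For every $x\in D$,*
$$
1-\frac{u_D(x)}{u_B(0)}\ge|D|^{-2/n}\Big(\mu(u_D(x))^{2/n}+\beta_n\omega^{1/n}\min\{u_D(x),t_*\}\,A^2\Big).
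$$

*(b) We have*
$$
\delta_p(D)\ge\frac{b\,A^{2+p}}{8\,(2n)^p\,m_p}\quad(1\le p<\infty),\qquad
\delta_\infty(D)\ge\frac{b\,A^3}{8n}.
$$

*Proof.* Normalise as in Section 2 and let $T=nt_*$, so that $R(T)^n=1-A/4$. Following Hansen and Nadirashvili [HN], apply the triangle inequality to concentric balls:
$$
|D\triangle B_1(a)|\le|D_t\triangle B_{R(t)}(a)|+2\omega\big(1-R(t)^n\big).
$$
For $t\le T$ this gives $A(D_t)\ge A/2$, and hence $4I(t)\ge bA^2$ by (15). Now (3) gives
$$
\gamma(t)\ge bA^2\min\{t,T\}\qquad(0\le t\le M).
$$
At $t=u(x)$ this is (a).

Two distant equal balls have asymmetry $1$, so (15) forces $b\le2^{1/n}-1<\frac12$. Thus $bA^2\le2$, and
$$
\frac A{2n}\le1-\Big(1-\frac A4\Big)^{2/n}=2T+\gamma(T)\le\frac{4\gamma(T)}{bA^2}.
$$
On the set $D_T$, which has measure at least $\omega/2$, we therefore have $\ell\ge A/(2n)$ and $\gamma(u)\ge bA^3/(8n)$. Inserting these bounds in (6) proves (b). ∎
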